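\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\dv}{\operatorname{div}}

\title[Structural resolvent estimates]{A short proof of the\\
structural resolvent estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruzhansky and Sugimoto showed that uniform resolvent estimates hold with
critical weights for symbols which vanish on the classical orbits through
the origin. We give a short proof of their theorem in the whole range of
weights. It rests on Plancherel's theorem, an integration by parts along
the energy surfaces, and a dyadic sum. The curvature assumption of the
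original theorem is not needed.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, let $R(z)=(-\Delta-z)^{-1}$ on $\R^n$, and let $L^2_m$ be the
space with the norm
\[
\|g\|_{L^2_m}=\|\jp{x}^m g\|_{L^2},\qquad \jp{x}=(1+|x|^2)^{1/2}.
\]
By Agmon's limiting absorption principle \cite{A}, the boundary values
$R(\lambda\pm i0)$, $\lambda>0$, map $L^2_k$ to $L^2_{-k}$ when $k>1/2$.
With one derivative the bound is uniform in the energy:
\begin{equation}\label{classical}
\sup_{\lambda\in\R}\big\||D|R(\lambda\pm i0)v\big\|_{L^2_{-k}}
\le C\|v\|_{L^2_k}\qquad(k>1/2).
\end{equation}
For estimates of this type and their relation to smoothing, see \cite{KY}
and \cite{Ch}.

Estimate \eqref{classical} fails for $k=1/2$, but tangential derivatives
behave better; see Perthame and Vega \cite{PV} and Sugimoto \cite{Su}.
Ruzhansky and Sugimoto \cite{RS2}, \cite{RS3} found that it is enough for
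the symbol to vanish on the classical orbits through the origin. To state
their result, we write $\sigma\sim|\xi|^b$ if $\sigma$ is smooth on
$\R^n\times(\R^n\setminus0)$ and
\begin{equation}\label{symbol}
|\partial_x^\alpha\partial_\xi^\gamma\sigma(x,\xi)|
\le C_{\alpha\gamma}\jp{x}^{-|\alpha|}|\xi|^{b-|\gamma|}
\end{equation}
for all $\alpha,\gamma$. These are the bounds used in \cite{RS3} (see
Section \ref{S5}), where $\sigma$ is in addition homogeneous in $\xi$.
We put
\[
l_0=\min\{1,(n-1)/2\}.
\]

\begin{thm}[{\cite[Theorem 1.1]{RS3}}]\label{Lap}
Let $\theta\in\R$, $\sigma\sim|\xi|^\theta$ and
$\tau\sim|\xi|^{1-\theta}$. If $\sigma(x,\xi)=0$ whenever $x\in\R\xi$, then
\[
\sup_{\lambda\in\R}
\|\sigma(X,D)R(\lambda\pm i0)\tau(X,D)^*v\|_{L^2_{-1/2+l}}
\le C\|v\|_{L^2_{1/2+l}}
\]
for $0<l<l_0$. If $\tau$ vanishes on the same set, the estimate holds for
$|l|<l_0$.
\end{thm}

The general version \cite[Theorem 3.1]{RS3} concerns operators
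$L=p(D)^2$ for which the surface $\{p=1\}$ has non-vanishing Gaussian
curvature. We prove it as Theorem \ref{main} below, without the curvature
assumption. The argument has three steps.
\begin{itemize}
\item
Between a ball of radius $r$ and a ball of radius $\rho$, the resolvent
with a symbol of order one has norm $O((\rho r)^{1/2})$
(Section \ref{S2}).
\item
If the symbol vanishes on the orbits, an integration by parts improves
this by the factor $(r/\rho)^s$, for any $0\le s<l_0$ (Section \ref{S3}).
\item
The improved bounds can be summed over dyadic $\rho$ and $r$
(Section \ref{S4}).
\end{itemize}

The proof in \cite{RS3} compares $\sigma(X,D)$ with operators commuting
with $L$, by means of \cite[Proposition 3.3]{RS2}. That proposition is
proved with a canonical transform, which requires the curvature, and with
weighted bounds for Fourier integral operators \cite{RS1}. The proof goes
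on to use interpolation, the Stein--Weiss inequality \cite{SW}, the
multiplier theorem of Kurtz and Wheeden \cite{KW}, and a resolvent
estimate of Sugimoto and Tsujimoto \cite{SuT}. It treats the cases
$\lambda<0$, $\lambda=0$ and $\lambda>0$ in turn. None of these results is
used here, and all energies are treated together.

Several ingredients of our proof are known. The first step is a variant of
the estimate of Agmon and H\"ormander \cite{AH}, in the scale invariant
form of \cite{KPV} and \cite{PV}. We prove it by the classical reduction
to a Cauchy integral in the energy (cf.\ \cite{A}, \cite{Ch}), with
Carlson's inequality \cite{Ca} and the separation of variables by Fourier
series familiar from Coifman and Meyer \cite{CM}. The idea that the
structure condition produces derivatives commuting with $L$ comes from
\cite{Su} and \cite{RS2}. The simplification lies in using this idea after
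localising in $x$, where it reduces to the fundamental theorem of
calculus. We do not revisit the applications to Schr\"odinger equations in
\cite{RS3}. References to that paper follow the numbering of its arXiv
version.

\section{A resolvent estimate on balls}\label{S2}

From now on $R(z)=(L-z)^{-1}$, where
\begin{equation}\label{L}
L=p(D)^2,\quad p\in C^\infty(\R^n\setminus0),\quad p>0,\quad
p(t\xi)=tp(\xi)\ \ (t>0).
\end{equation}
We write $\|\cdot\|$ for the $L^2$ norm and
$\hat v(\xi)=\int e^{-iy\cdot\xi}v(y)\,dy$. We fix
$\chi\in C_0^\infty(\{|x|<2\})$ with $\chi=1$ for $|x|\le1$.

Given $\rho,r>0$, let $S^m=S^m_{\rho,r}$ be the class of functions
$a(x,y,\xi)$, smooth for $\xi\ne0$, such that
\[
|\partial_x^\alpha\partial_y^\beta\partial_\xi^\gamma a(x,y,\xi)|
\le C_{\alpha\beta\gamma}\,\rho^{-|\alpha|}r^{-|\beta|}|\xi|^{m-|\gamma|}
\qquad(|x|\le2\rho,\ |y|\le2r).
\]
In this section and the next, $z\in\C\setminus\R$, and
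$v,w\in C_0^\infty(\R^n)$ are supported in $|y|\le r$ and $|x|\le\rho$,
respectively. We set
\begin{equation}\label{form}
\begin{aligned}
I_a(\xi)&=\iint e^{i(x-y)\cdot\xi}a(x,y,\xi)\,v(y)\overline{w(x)}\,dx\,dy,\\
B(a)&=B_z(a;v,w)=\int\frac{I_a(\xi)}{p(\xi)^2-z}\,d\xi.
\end{aligned}
\end{equation}
For $a\in S^m$, the function $I_a$ is smooth away from the origin and is
$O(|\xi|^m)$. Integration by parts in $x$ shows that it decreases rapidly
at infinity, together with its derivatives. Thus $B(a)$ is defined for
$m>-n$.

Constants $C$ may depend on $n$, $p$, the exponents, and finitely many
$C_{\alpha\beta\gamma}$, but never otherwise on $\rho,r,z,v,w$. Likewise,
when we claim that an amplitude belongs to $S^m$, its constants are
independent of $\rho$ and $r$.

\begin{prop}\label{ball}
Let $0\le s<(n-1)/2$ and $a\in S^{1-s}$. Then
\[
|B(a)|\le C\rho^{1/2}r^{1/2+s}\|v\|\,\|w\|.
\]
\end{prop}

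The proof uses two elementary inequalities.

\begin{lem}\label{hardy}
Let $0\le\kappa<n/2$. If $v$ is supported in $|y|\le r$, then
\[
\big\||\xi|^{-\kappa}\hat v\big\|\le Cr^\kappa\|v\|.
\]
\end{lem}

\begin{proof}
On $|\xi|\ge1/r$ use Plancherel's theorem. On $|\xi|\le1/r$ use
$|\hat v|\le Cr^{n/2}\|v\|$ and
$\int_{|\xi|\le1/r}|\xi|^{-2\kappa}\,d\xi=Cr^{2\kappa-n}$.
\end{proof}

\begin{lem}\label{cauchy}
For $F,G\in C_0^\infty(\R)$ and $z\in\C\setminus\R$,
\[
\left|\int\frac{F(t)\overline{G(t)}}{t-z}\,dt\right|
\le2\pi\big(\|F\|\,\|F'\|\,\|G\|\,\|G'\|\big)^{1/2}.
\]
\end{lem}

\begin{proof}
By conjugation we may assume $\operatorname{Im}z>0$. Since
$(t-z)^{-1}=i\int_0^\infty e^{izu}e^{-itu}\,du$ and $|e^{izu}|\le1$, the
left side is at most
\[
\big\|\widehat{F\overline G}\big\|_{L^1}
\le(2\pi)^{-1}\|\hat F\|_{L^1}\|\hat G\|_{L^1}.
\]
For $c>0$, the Cauchy--Schwarz inequality with the weight $c^2+u^2$ gives
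$\|\hat F\|_{L^1}^2\le2\pi^2(c\|F\|^2+c^{-1}\|F'\|^2)$. Minimising in $c$
yields Carlson's inequality $\|\hat F\|_{L^1}^2\le4\pi^2\|F\|\,\|F'\|$,
and the same holds for $G$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ball}]
Suppose first that $a=a(\xi)$, so that $I_a=a\hat v\overline{\hat w}$.
We may assume $|z|=1$. Indeed, with $k=|z|^{1/2}$, replace
$z,a,v,w,\rho,r$ by
\[
k^{-2}z,\quad k^{s-1}a(k\,\cdot),\quad k^{-n/2}v(\cdot/k),\quad
k^{-n/2}w(\cdot/k),\quad k\rho,\quad kr.
\]
This preserves the bounds on $a$ and multiplies both sides of the desired
inequality by $k^{1+s}$.

Take a real $\psi\in C_0^\infty((1/4,4))$ equal to $1$ on $[1/2,2]$, and
write $a=a_1+a_2$ with $a_2=\psi(p^2)^2a$. On the support of $a_1$ we have
$|p^2-z|\ge|p^2-1|\ge p^2/2$. Since $1/2+s<n/2$, Lemma \ref{hardy} gives
\begin{equation}\label{elliptic}
|B(a_1)|\le C\int|\xi|^{-1/2-s}|\hat v|\cdot|\xi|^{-1/2}|\hat w|\,d\xi
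\le Cr^{1/2+s}\rho^{1/2}\|v\|\,\|w\|.
\end{equation}

For $a_2$ we use the coordinates $\xi=\sqrt t\,\omega$, with $t>0$ and
$\omega\in\Sigma=\{p=1\}$. By homogeneity,
$d\xi=t^{n/2-1}\,dt\,d\omega$ for a positive measure $d\omega$ on
$\Sigma$. Hence
\[
B(a_2)=\int_\Sigma\int\frac{F\overline G}{t-z}\,dt\,d\omega,
\]
where $F=t^{n/2-1}\psi(t)(a\hat v)(\sqrt t\,\omega)$ and
$G=\psi(t)\hat w(\sqrt t\,\omega)$. Lemma \ref{cauchy} and H\"older's
inequality in $\omega$ give
\begin{equation}\label{FG}
|B(a_2)|\le2\pi
\big(\|F\|\,\|\partial_tF\|\,\|G\|\,\|\partial_tG\|\big)^{1/2},
\end{equation}
with norms in $L^2(dt\,d\omega)$. On $A=\{1/2\le p\le2\}$ the functions
$a$ and $\nabla a$ are bounded and $|\xi|$ is comparable to $1$.
Therefore
\begin{align*}
\|F\|\,\|\partial_tF\|
&\le C\|\hat v\|_{L^2(A)}^2
+C\|\hat v\|_{L^2(A)}\|\nabla\hat v\|_{L^2(A)}\\
&\le C\big(r^{1/2+s}\|v\|\big)^2+Cr^s\|v\|\cdot r^s\|yv\|
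\le Cr^{1+2s}\|v\|^2,
\end{align*}
where Lemma \ref{hardy} was applied with $\kappa=1/2+s$ in the first term
and with $\kappa=s$ in the second. The same computation with $s=0$ gives
$\|G\|\,\|\partial_tG\|\le C\rho\|w\|^2$. With \eqref{elliptic} and
\eqref{FG}, this settles the case $a=a(\xi)$.

For general $a$, expand $\chi(x/\rho)\chi(y/r)a$ in a Fourier series on
$[-\pi\rho,\pi\rho]^n\times[-\pi r,\pi r]^n$. For $|x|\le\rho$ and
$|y|\le r$ we obtain
\begin{gather*}
a(x,y,\xi)=\sum_{\mu,\nu\in\Z^n}
e^{i\mu\cdot x/\rho}\,e^{i\nu\cdot y/r}a_{\mu\nu}(\xi),\\
|\partial_\xi^\gamma a_{\mu\nu}(\xi)|
\le C_\gamma(1+|\mu|+|\nu|)^{-2n-1}|\xi|^{1-s-|\gamma|}.
\end{gather*}
The exponentials can be absorbed into $w$ and $v$ without changing norms
or supports. We apply the first case to each term and sum. Termwise
integration is justified by the second inequality in \eqref{elliptic},
because $|p^2-z|\ge c_zp^2$ for fixed non-real $z$.
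\end{proof}

\section{An improved estimate under the structure condition}\label{S3}

The orbits of the Hamiltonian $p(\xi)^2$ which pass through $x=0$ fill the
set
\[
\Gamma=\{(t\nabla p(\xi),\xi):t\in\R,\ \xi\in\R^n\setminus0\}.
\]
For $L=-\Delta$ this is the set appearing in Theorem \ref{Lap}.

\begin{prop}\label{gain}
Let $0\le s<l_0$, and let $a\in S^1$ satisfy $a(x,y,\xi)=0$ whenever
$(x,\xi)\in\Gamma$. Then
\begin{equation}\label{gainest}
|B(a)|\le C(\rho r)^{1/2}(r/\rho)^s\|v\|\,\|w\|.
\end{equation}
\end{prop}

\begin{proof}
For $r\ge\rho$ this follows from Proposition \ref{ball} with $s=0$, so let
$r<\rho$. Euler's identity $\xi\cdot\nabla p=p$ shows that $\nabla p\ne0$.
Thus the orthogonal projection $Q=Q(\xi)$ onto $\nabla p(\xi)^\perp$ is
smooth and homogeneous of degree zero. Define the vector
\[
b(x,y,\xi)=\big(1-\chi(\rho\xi)\big)\,
Q\int_0^1(\nabla_xa)(x-tQx,y,\xi)\,dt.
\]
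Since $(x-Qx,\xi)\in\Gamma$, we have $a(x-Qx,y,\xi)=0$. The fundamental
theorem of calculus gives the first of the identities
\begin{equation}\label{division}
a=\chi(\rho\xi)a+x\cdot b,\qquad b\cdot\nabla p=0,
\end{equation}
and the second is due to the factor $Q$. Moreover, the components of
$\rho b$ belong to $S^1$. Indeed, for $|x|\le2\rho$ the point $x-tQx$
stays in the same ball, and a $\xi$-derivative falling on this argument
costs a factor $O(\rho^{-1}|x|\,|\xi|^{-1})=O(|\xi|^{-1})$.

Let $I_b(\xi)$ be defined componentwise by \eqref{form}. It is a Schwartz
vector field, as $b=0$ near $\xi=0$, and $I_b\cdot\nabla p=0$.
Consequently
\[
0=\int\dv\frac{I_b}{p^2-z}\,d\xi
=\int\frac{\dv I_b}{p^2-z}\,d\xi
=B\big(i(x-y)\cdot b+\dv_\xi b\big).
\]
This allows us to replace $x$ by $y$ in \eqref{division}:
\begin{equation}\label{identity}
B(a)=B(y\cdot b)+B(c),\qquad c=\chi(\rho\xi)a+i\dv_\xi b.
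\end{equation}

We have $(\rho/r)\,y\cdot b\in S^1$, so Proposition \ref{ball} with $s=0$
gives
\[
|B(y\cdot b)|\le C(r/\rho)(\rho r)^{1/2}\|v\|\,\|w\|.
\]
This is acceptable because $s<1$ and $r<\rho$. Next, $\chi(\rho\xi)a$
belongs to $S^1$ and is supported in $|\xi|\le2/\rho$, where
$|\xi|\le2\rho^{-s}|\xi|^{1-s}$. The term $\dv_\xi b$ belongs to
$\rho^{-1}S^0$ and is supported in $|\xi|\ge1/\rho$, where
$\rho^{-1}\le\rho^{-s}|\xi|^{1-s}$. Hence $\rho^sc\in S^{1-s}$. Since
$s<(n-1)/2$, Proposition \ref{ball} gives
\[
|B(c)|\le C\rho^{1/2-s}r^{1/2+s}\|v\|\,\|w\|,
\]
and \eqref{gainest} follows.
\end{proof}

\section{Uniform estimates with critical weights}\label{S4}

Let $\sigma\sim|\xi|^\theta$ and $\tau\sim|\xi|^{1-\theta}$. For
$v,w\in C_0^\infty(\R^n)$, the operator
$T(z)=\sigma(X,D)R(z)\tau(X,D)^*$ is given by
\[
(T(z)v,w)_{L^2}=(2\pi)^{-n}B_z(a;v,w),\qquad
a=\sigma(x,\xi)\overline{\tau(y,\xi)}.
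\]
This formula also defines the composition for those $\theta$ for which one
of the symbols is not locally integrable at $\xi=0$.

The limits $T(\lambda\pm i0)v$ exist in the sense of distributions for
every $\lambda\in\R$. For $\lambda\le0$ this follows by dominated
convergence, since $I_a/p^2$ is integrable when $n\ge2$. For $\lambda>0$,
the coordinates of Section \ref{S2} express $B_z$ as
$\int_0^\infty h(t)(t-z)^{-1}\,dt$, with $h$ integrable and smooth near
$\lambda$, and such an integral has boundary values.

\begin{thm}\label{main}
Let $n\ge2$, let $L$ be as in \eqref{L}, and let $\theta\in\R$,
$\sigma\sim|\xi|^\theta$, $\tau\sim|\xi|^{1-\theta}$. Assume one of the
following:
\begin{enumerate}
\item[(i)] $\sigma=0$ on $\Gamma$, and $0<l<l_0$;
\item[(ii)] $\sigma=\tau=0$ on $\Gamma$, and $|l|<l_0$.
\end{enumerate}
Then
\begin{equation}\label{mainest}
\|\sigma(X,D)R(z)\tau(X,D)^*v\|_{L^2_{-1/2+l}}\le C\|v\|_{L^2_{1/2+l}},
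\end{equation}
with one constant $C$ for all $z\in\C\setminus\R$ and all
$z=\lambda\pm i0$, $\lambda\in\R$.
\end{thm}

\begin{proof}
By density and duality it suffices to show, for $v,w\in C_0^\infty$, that
\begin{equation}\label{dual}
|B_z(a;v,w)|\le C\|v\|_{L^2_{1/2+l}}\|w\|_{L^2_{1/2-l}}.
\end{equation}
We may take $z$ non-real, since a uniform bound passes to the limits.

Choose a real $\phi\in C_0^\infty((1/4,1))$ with
$\sum_{j\in\Z}\phi(2^{-j}t)^2=1$ for $t>0$, and put
$\phi_j(x)=\phi(2^{-j}\jp{x})$. Then $B_z(a;v,w)$ is the finite sum of the
terms
\[
B_{jk}=B_z(a_{jk};\phi_kv,\phi_jw),\qquad a_{jk}=\phi_j(x)\phi_k(y)\,a.
\]
On the support of $\phi_j$ we have $2^{j-2}\le\jp{x}\le2^j$. By
\eqref{symbol}, $a_{jk}\in S^1_{2^j,2^k}$ uniformly in $j$ and $k$, and
$a_{jk}=0$ when $(x,\xi)\in\Gamma$. Setting
\[
V_k=2^{k(1/2+l)}\|\phi_kv\|,\qquad W_j=2^{j(1/2-l)}\|\phi_jw\|,
\]
we obtain from Proposition \ref{gain} that
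\begin{equation}\label{block}
|B_{jk}|\le C\,2^{(l-s)(j-k)}V_kW_j
\end{equation}
for each $s\in[0,l_0)$. In case (ii) we can also exchange the roles of $x$
and $y$, using
\[
\overline{B_z(a;v,w)}=B_{\bar z}(a^*;w,v),\qquad
a^*(x,y,\xi)=\overline{a(y,x,\xi)}.
\]
This gives \eqref{block} for $s\in(-l_0,0]$ as well.

In both cases, then, \eqref{block} holds for $s=l+\delta$ and for
$s=l-\delta$, with some $\delta>0$. We use the first value when $j\ge k$
and the second when $j<k$. By the Cauchy--Schwarz inequality,
\[
\sum_{j,k}|B_{jk}|\le C\sum_{j,k}2^{-\delta|j-k|}V_kW_j
\le C\Big(\sum_kV_k^2\Big)^{1/2}\Big(\sum_jW_j^2\Big)^{1/2}.
\]
The last two factors are comparable to the norms in \eqref{dual}.
\end{proof}

Theorem \ref{Lap} is the case $p(\xi)=|\xi|$.

\section{Remarks on the symbol class}\label{S5}

The definition of $\sigma\sim|\xi|^b$ following \cite[(3.1)]{RS3} asks for
smoothness and homogeneity in $\xi$, and displays \eqref{symbol} only for
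$\gamma=0$. The bounds for $\gamma\ne0$ are used in the proof there, in
\cite[(3.10)]{RS3}. They have to be read as part of the hypothesis,
because the theorem is false without them.

To see this, let $L=-\Delta$ and $x_j=4^{j+1}e_1$. Let $h\not\equiv0$ be
real, smooth on $\R^n\setminus0$, homogeneous of degree $1/2$, and
supported within an angle $\pi/4$ of $e_2$. Put
\[
\sigma(x,\xi)=\tau(x,\xi)=h(\xi)\sum_{j\ge0}
\chi\big(4^{-j}(x-x_j)\big)\,e^{-ix_j\cdot\xi/|\xi|}.
\]
The cut-offs have disjoint supports, lying within an angle $\pi/6$ of
$e_1$. Hence $\sigma$ vanishes on $\Gamma$. It is homogeneous in $\xi$ and
satisfies \eqref{symbol} for $\gamma=0$. Take a non-zero test function
$v\ge0$ supported in $|y-x_0|\le1$. For $|x-x_j|\le4^j$ we have
\[
\big(T(1+i0)-T(1-i0)\big)v(x)=U(x-x_j),\qquad
U(x)=\int_{S^{n-1}}e^{ix\cdot\omega}g(\omega)\,d\omega,
\]
where $g$ is a non-zero constant multiple of
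$h(\omega)^2e^{ix_0\cdot\omega}\hat v(\omega)$, so that $g\not\equiv0$.
By stationary phase (or by \cite{AH}), there is $c>0$ with
$\int_{|x|\le\rho}|U|^2\,dx\ge c\rho$ for large $\rho$. For large $j$, the
$j$-th ball therefore contributes at least $c'4^{2jl}$, with $c'>0$, to the
square of the $L^2_{-1/2+l}$ norm. Thus \eqref{mainest} fails for this
symbol for every $l\ge0$.

Finally, the weight $\jp{x}$ entered the proof only in the last summation.
Taking $\phi_j(x)=\phi(2^{-j}|x|)$, $j\in\Z$, and test functions supported
away from the origin, we obtain Theorem \ref{main} with $|x|$ in place of
$\jp{x}$, both in the norms and in \eqref{symbol}. The symbols then need
only be defined for $x\ne0$. For $l=0$ and $\sigma=\tau$ this gives the
resolvent estimate with homogeneous weights of \cite{RS2}, again without
the curvature assumption.

\begin{thebibliography}{KPV}

\bibitem[A]{A}
S. Agmon, \emph{Spectral properties of Schr\"odinger operators and
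scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2}
(1975), 151--218.

\bibitem[AH]{AH}
S. Agmon and L. H\"ormander, \emph{Asymptotic properties of solutions of
differential equations with simple characteristics}, J. Analyse Math.
\textbf{30} (1976), 1--38.

\bibitem[Ca]{Ca}
F. Carlson, \emph{Une in\'egalit\'e}, Ark. Mat. Astr. Fys. \textbf{25B}
(1934), 1--5.

\bibitem[Ch]{Ch}
H. Chihara, \emph{Resolvent estimates related with a class of dispersive
equations}, J. Fourier Anal. Appl. \textbf{14} (2008), 301--325;
arXiv:0704.0347.

\bibitem[CM]{CM}
R. R. Coifman and Y. Meyer, \emph{Au del\`a des op\'erateurs
pseudo-diff\'erentiels}, Ast\'erisque \textbf{57} (1978).

\bibitem[KY]{KY}
T. Kato and K. Yajima, \emph{Some examples of smooth operators and the
associated smoothing effect}, Rev. Math. Phys. \textbf{1} (1989), 481--496.

\bibitem[KPV]{KPV}
C. E. Kenig, G. Ponce and L. Vega, \emph{Small solutions to nonlinear
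Schr\"odinger equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire
\textbf{10} (1993), 255--288.

\bibitem[KW]{KW}
D. S. Kurtz and R. L. Wheeden, \emph{Results on weighted norm inequalities
for multipliers}, Trans. Amer. Math. Soc. \textbf{255} (1979), 343--362.

\bibitem[PV]{PV}
B. Perthame and L. Vega, \emph{Morrey--Campanato estimates for Helmholtz
equations}, J. Funct. Anal. \textbf{164} (1999), 340--355.

\bibitem[RS1]{RS1}
M. Ruzhansky and M. Sugimoto, \emph{Global $L^2$-boundedness theorems for
a class of Fourier integral operators}, Comm. Partial Differential
Equations \textbf{31} (2006), 547--569.

\bibitem[RS2]{RS2}
M. Ruzhansky and M. Sugimoto, \emph{A smoothing property of Schr\"odinger
equations in the critical case}, Math. Ann. \textbf{335} (2006), 645--673;
arXiv:math/0405548.

\bibitem[RS3]{RS3}
M. Ruzhansky and M. Sugimoto, \emph{Structural resolvent estimates and
derivative nonlinear Schr\"odinger equations}, Comm. Math. Phys.
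\textbf{314} (2012), 281--304; arXiv:1101.5026.

\bibitem[SW]{SW}
E. M. Stein and G. Weiss, \emph{Fractional integrals on $n$-dimensional
Euclidean space}, J. Math. Mech. \textbf{7} (1958), 503--514.

\bibitem[Su]{Su}
M. Sugimoto, \emph{A smoothing property of Schr\"odinger equations along
the sphere}, J. Anal. Math. \textbf{89} (2003), 15--30.

\bibitem[SuT]{SuT}
M. Sugimoto and K. Tsujimoto, \emph{A resolvent estimate and a smoothing
property of inhomogeneous Schr\"odinger equations}, Proc. Japan Acad.
Ser. A Math. Sci. \textbf{74} (1998), 74--76.

\end{thebibliography}

\end{document}
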